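\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title{A maximum principle for the Input-to-State Stability of hyperbolic systems in sup norms}
\author{Claude}
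\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bastin, Coron and Hayat on the Input-to-State Stability in $C^{q}$ norm of quasilinear hyperbolic systems with source terms and boundary disturbances. It rests on the first derivative test at the maximum of a weighted solution. A square root is missing from the original statement: we restore it and show that it cannot be omitted.
\end{abstract}

\section{Introduction}

A boundary feedback that stabilizes a channel, a pipeline or a road has to tolerate errors of measurement and actuation. Near a steady state, the usual model for this situation is
\begin{gather}
\partial_t\bu+A(\bu,x)\partial_x\bu+B(\bu,x)=0,\qquad (t,x)\in\Omega_T:=[0,T]\times[0,L],\label{sys}\\
\bu^{\inc}(t)=G(\bu^{\out}(t))+\bd(t),\qquad t\in[0,T],\label{bc}
\end{gather}
with the following assumptions and notation.
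\begin{itemize}
\item[(a)] The state $\bu$ and the disturbance $\bd$ take values in $\R^n$.
\item[(b)] $A$, $B$ and $G$ are of class $C^q$ for an integer $q\geq1$, with $B(0,x)=0$ and $G(0)=0$. We write $M(x)=\partial_{\bu}B(0,x)$ and $K=G'(0)$.
\item[(c)] $A(0,x)=\Lambda(x)=\diag(\Lambda_1(x),\dots,\Lambda_n(x))$, and at each $x$ the speeds $\Lambda_i(x)$ are nonzero and distinct.
\item[(d)] The $i$-th component leaves the interval at $l_i$, where $l_i=L$ if $\Lambda_i>0$ and $l_i=0$ if $\Lambda_i<0$. For any $\bv:\Omega_T\to\R^n$ we set $v_i^{\out}(t)=v_i(t,l_i)$ and $v_i^{\inc}(t)=v_i(t,L-l_i)$.
\end{itemize}
When $B=0$ and $\bd=0$, exponential stability in the $C^1$ norm was obtained by estimates along characteristics \cite{GL,Qin,Li}, and later with a Lyapunov function by Coron and Bastin \cite{CB}. Hayat \cite{H} carried the Lyapunov method over to $B\neq0$. Input-to-State Stability (ISS), a notion due to Sontag \cite{Sontag} and developed for PDEs in \cite{KKbook}, also accounts for $\bd$. Bastin, Coron and Hayat \cite{BCH} established it for \eqref{sys}--\eqref{bc} in every $C^q$ norm. Among later works, Fang, Qu and Yu \cite{FQY} use weighted estimates along characteristics for periodic boundary inputs and nearly diagonally dominant sources, and \cite{BCH26} treats the $L^\infty$ stability of scalar conservation laws coupled at the boundary.

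The proof in \cite{BCH} is the only one we know of the general ISS theorem. It approximates a weighted $C^1$ norm by $W^{1,2p}$ functionals, bounds their time derivatives uniformly in $p$ with the help of computations from \cite{CB,H}, and lets $p\to\infty$. One extra derivative is assumed and then removed by density.

We show that the sup norm can be estimated directly. In the unknowns $w_i=f_i^{-1/2}$, the nonlinear inequalities imposed in \cite{H,BCH} on the weights $f_i$ become linear, and say that $\bw$ is a positive supersolution. It is then enough to look at a point where $|z_i|/w_i$ is largest, $\bz$ being the function to estimate. This gives a linear inequality whose constant does not depend on $T$ (Lemma \ref{mp}). The decay rate and the nonlinear terms enter it as small perturbations. The same argument covers all $q$, with or without source term.

Several ingredients are borrowed. The weights and the interior condition are those of \cite{H}. Diagonalizing with left eigenvectors and working with time derivatives are standard \cite{Li,CB,H}. Comparison at an extremal point is an old device for first order equations \cite{Szarski}, and division by a positive supersolution is the generalized maximum principle of \cite{PW}. For parabolic equations, maximum principles were used to prove ISS by Karafyllis and Krstic \cite{KK}, with weighted sup norms and fading memory, and by Zheng and Zhu \cite{ZZ}.

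\section{Main results}

We denote by $|\cdot|$ the maximum norm of $\R^n$ and the induced matrix norm, that is, the largest absolute row sum. For a function $\psi$, $\|\psi\|$ is the supremum of $|\psi|$ on its domain. For a function of one variable, $\|\psi\|_{C^q}=\sum_{k=0}^q\|\psi^{(k)}\|$.

Data $\bu_0\in C^q([0,L];\R^n)$ and $\bd\in C^q([0,T];\R^n)$ are \emph{compatible} if \eqref{bc} and its first $q$ time derivatives hold at $t=0$, the time derivatives of $\bu$ being computed from $\bu(0,\cdot)=\bu_0$ and \eqref{sys}. As in \cite{BCH}, we take local existence from the classical theory \cite{LiYu,Wang}. It plays no part in our estimates.

\begin{thm}[Local existence]\label{wp}
There is $\delta_0>0$ such that, for $0<T\leq1$ and compatible data with $\|\bu_0\|_{C^q}+\|\bd\|_{C^q}\leq\delta_0$, the system \eqref{sys}--\eqref{bc} has a unique solution $\bu\in C^q(\Omega_T;\R^n)$ with $\bu(0,\cdot)=\bu_0$.
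\end{thm}

\begin{defn}
The system \eqref{sys}--\eqref{bc} is ISS (with fading memory) for the $C^q$ norm if there are $C_1,C_2,\gamma,\delta>0$ with the following property. For every $T>0$ and all compatible data with $\|\bu_0\|_{C^q}\leq\delta$ and $\|\bd\|_{C^q}\leq\delta$, the solution exists on $\Omega_T$ and, for $t\in[0,T]$,
\begin{equation}\label{ISS}
\|\bu(t,\cdot)\|_{C^q}\leq C_1e^{-\gamma t}\|\bu_0\|_{C^q}
+C_2\sum_{k=0}^q\sup_{\tau\in[0,t]}e^{-\gamma(t-\tau)}|\bd^{(k)}(\tau)|.
\end{equation}
\end{defn}

\subsection{The homogeneous case}

The first statement is \cite[Theorem 2.3]{BCH}. All our references to \cite{BCH} are to its arXiv version.

\begin{thm}\label{hom}
Suppose that $B=0$ and that $|\Delta K\Delta^{-1}|<1$ for some positive diagonal matrix $\Delta$. Then \eqref{sys}--\eqref{bc} is ISS for the $C^q$ norm.
\end{thm}

\subsection{The inhomogeneous case}

The next statement is the main result of \cite{BCH}, its Theorem 2.6. It is printed there with $R$ in place of $\sqrt R$; see Section \ref{root}.

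\begin{thm}\label{inhom}
Suppose that there are positive functions $f_1,\dots,f_n\in C^1([0,L])$ and a positive diagonal matrix $\Delta=\diag(\Delta_1,\dots,\Delta_n)$ such that
\begin{gather}
\Lambda_if_i'\leq-2\Big(-M_{ii}f_i+\sum_{j\neq i}|M_{ij}|\frac{f_i^{3/2}}{\sqrt{f_j}}\Big)\quad\text{on }[0,L],\quad 1\leq i\leq n,\label{fint}\\
\theta<\sqrt R,\qquad\text{where}\quad\theta:=|\Delta K\Delta^{-1}|,\quad
R:=\frac{\min_i f_i(l_i)/\Delta_i^2}{\max_i f_i(L-l_i)/\Delta_i^2}.\label{fbd}
\end{gather}
Then \eqref{sys}--\eqref{bc} is ISS for the $C^q$ norm.
\end{thm}

Both theorems are special cases of the following one, which is proved in Sections \ref{secmp} and \ref{secproof}.

\begin{thm}\label{main}
Suppose that there are positive functions $w_1,\dots,w_n\in C^1([0,L])$ such that, for $1\leq i\leq n$,
\begin{gather}
\Lambda_iw_i'+M_{ii}w_i-\sum_{j\neq i}|M_{ij}|w_j\geq0\quad\text{on }[0,L],\label{wint}\\
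w_i(L-l_i)-\sum_{j}|K_{ij}|w_j(l_j)>0.\label{wbd}
\end{gather}
Then \eqref{sys}--\eqref{bc} is ISS for the $C^q$ norm.
\end{thm}

\begin{rmk}
The extensions stated in \cite{BCH} to semilinear systems with $q=0$ and to internal disturbances come from the same proof. They are given in Appendices \ref{semilinear} and \ref{internal}.
\end{rmk}

\section{Comparison with the conditions of Bastin, Coron and Hayat}

\subsection{Theorem \ref{main} implies Theorems \ref{hom} and \ref{inhom}}

Assume \eqref{fint}--\eqref{fbd} and put $w_i=f_i^{-1/2}$. Multiplying \eqref{fint} by $-\frac12f_i^{-3/2}$ gives \eqref{wint}. Since
$\sqrt R=\min_j\big(\Delta_jw_j(L-l_j)\big)/\max_j\big(\Delta_jw_j(l_j)\big)$, we also have
\[
\Delta_i\sum_j|K_{ij}|w_j(l_j)\leq\theta\max_j\Delta_jw_j(l_j)<\Delta_iw_i(L-l_i),
\]
which is \eqref{wbd}. This yields Theorem \ref{inhom}. Theorem \ref{hom} is the case $M=0$, $f_i=\Delta_i^2$, in which $R=1$.

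\subsection{The square root}\label{root}

The condition printed in \cite{BCH} is $\theta<R$, whereas the boundary estimate in Appendix A of that paper uses $\theta<\sqrt R$. If $R\leq1$ or $\theta\leq1$, the printed condition implies \eqref{fbd}, so Theorem \ref{inhom} contains the printed statement. This is always so when some $M_{ii}$ is nonpositive on $[0,L]$: then \eqref{fint} gives $\Lambda_if_i'\leq0$, hence $f_i(l_i)\leq f_i(L-l_i)$ and $R\leq1$. In particular, the homogeneous systems and the $2\times2$ systems studied in \cite{BCH} are unaffected.

The only remaining range is $1<\sqrt R\leq\theta<R$, and the printed statement fails at every point of it.

\begin{prop}\label{counter}
For any $R>1$ and $\theta\geq\sqrt R$, there is a linear scalar system which satisfies \eqref{fint}, has these values of $\theta$ and $R$, and is not ISS.
\end{prop}

\begin{proof}
Let $L=1$ and $\mu=\frac12\ln R$, and consider
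\[
\partial_tu+\partial_xu+\mu u=0,\qquad u(t,0)=\theta u(t,1)+d(t).
\]
The function $f(x)=e^{2\mu x}$ satisfies \eqref{fint}, and $f(1)/f(0)=R$. Set $\sigma=\ln\theta-\mu\geq0$. For $d=0$, every multiple of $e^{\sigma t}\theta^{-x}$ is a smooth solution. The nonzero multiples do not decay, so \eqref{ISS} fails.
\end{proof}

\begin{rmk}
Theorem \ref{main} is strictly more general than Theorem \ref{inhom}. Take $L=1$, $\Lambda=\diag(1,-1)$, $M=\diag(1,0)$ and $K=\diag(2,0)$. Then $\bw=(e^{-x},1)$ satisfies \eqref{wint}--\eqref{wbd}. However, $\theta=2$ for every $\Delta$, and $R\leq1$ because $M_{22}=0$.
\end{rmk}

\section{A maximum principle}\label{secmp}

We write $\cB\bz=\bz^{\inc}-K\bz^{\out}$.

\begin{lem}\label{mp}
Under the assumptions of Theorem \ref{main}, there are $\eta,C_0>0$ such that, for every $T>0$, every diagonal matrix function $\lambda$ on $\Omega_T$ with $\|\lambda-\Lambda\|\leq\eta$, and every $\bz\in C^1(\Omega_T;\R^n)$,
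\begin{equation}\label{mpest}
\|\bz\|\leq C_0\max\big\{\|\bz(0,\cdot)\|,\ \|\cB\bz\|,\ \|\partial_t\bz+\lambda\partial_x\bz+M\bz\|\big\}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that \eqref{wint} is strict. Indeed, its left-hand side is linear in $\bw$. For the functions $\zeta_i=\sgn(\Lambda_i)e^{\kappa x}$ it is at least $(\kappa|\Lambda_i|-|M|)e^{\kappa x}$, which is positive for large $\kappa$. Adding a small positive multiple of $\zeta$ to $\bw$ preserves positivity and \eqref{wbd}.

By continuity on $[0,L]$, there is then $\eta\in(0,\min_{i,x}|\Lambda_i(x)|)$ such that, whenever $\|\lambda-\Lambda\|\leq\eta$, the quantities
\[
w_i,\qquad w_i(L-l_i)-\sum_j|K_{ij}|w_j(l_j),\qquad
\lambda_iw_i'+M_{ii}w_i-\sum_{j\neq i}|M_{ij}|w_j
\]
are all at least $\eta$.

Let $S$ be the maximum of $|z_i(t,x)|/w_i(x)$ over $i$ and $(t,x)\in\Omega_T$, and fix $(i,t,x)$ where it is attained. After changing $\bz$ to $-\bz$ if necessary,
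\[
z_i(t,x)=Sw_i(x),\qquad |z_j|\leq Sw_j\quad\text{on $\Omega_T$ for all $j$}.
\]
\begin{itemize}
\item If $t=0$, then $z_i(0,x)\geq\eta S$.
\item If $x=L-l_i$, then $(\cB\bz)_i(t)\geq S\big(w_i(L-l_i)-\sum_j|K_{ij}|w_j(l_j)\big)\geq\eta S$.
\item Otherwise, since $\lambda_i$ has the sign of $\Lambda_i$, the point $(t-s,x-s\lambda_i(t,x))$ lies in $\Omega_T$ for small $s>0$. As $z_i-Sw_i$ is maximal at $(t,x)$, we have $(\partial_t+\lambda_i\partial_x)(z_i-Sw_i)\geq0$ there. Hence, at $(t,x)$,
\[
(\partial_t\bz+\lambda\partial_x\bz+M\bz)_i\geq S\Big(\lambda_iw_i'+M_{ii}w_i-\sum_{j\neq i}|M_{ij}|w_j\Big)\geq\eta S.
\]
\end{itemize}
Since $\|\bz\|\leq S\|\bw\|$, we obtain \eqref{mpest} with $C_0=\|\bw\|/\eta$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Let $\bu\in C^q(\Omega_T;\R^n)$ be a solution of \eqref{sys}--\eqref{bc}, and set
\[
N(t)=\max_{j+k\leq q}\|\partial_t^j\partial_x^k\bu(t,\cdot)\|,\qquad \|\psi\|_\gamma=\|e^{\gamma t}\psi\|.
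\]
The letter $C$ stands for constants that depend only on the system, $q$ and $\bw$.

\paragraph{Step 1: exchanging time and space derivatives.}
For small $|\bu|$, equation \eqref{sys} can be read in two ways:
\[
\partial_t\bu=-A\partial_x\bu-B,\qquad \partial_x\bu=-A^{-1}(\partial_t\bu+B).
\]
Differentiating the first identity and substituting, we see by induction on $s\in\{1,\dots,q\}$ that each derivative of $\bu$ of order $s$ is a $C^{q-s+1}$ function of $(x,\bu,\partial_x\bu,\dots,\partial_x^s\bu)$ which vanishes at $(x,0,\dots,0)$. The second identity gives the same with $\partial_t$ in place of $\partial_x$. By the mean value theorem,
\begin{equation}\label{trade}
N(t)\leq C\|\bu(t,\cdot)\|_{C^q},\qquad N(t)\leq C\max_{0\leq k\leq q}\|\partial_t^k\bu(t,\cdot)\|,
\end{equation}
each inequality being valid when its right-hand side is below a fixed positive constant.

\medskip
In Steps 2 and 3 we assume that $N\leq\varepsilon$ on $[0,T]$, with $\varepsilon$ small. We write $o(1)$ for quantities that tend to $0$ with $\varepsilon$, uniformly in $T$, $\bu$ and $(t,x)$.

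\paragraph{Step 2: a linear estimate.}
Let $a(t,x)=A(\bu(t,x),x)$ and $\cL=\partial_t+a\,\partial_x+M$. We claim that, for a fixed $\gamma>0$ and all small $\varepsilon$,
\begin{equation}\label{lin}
\|\bv\|_\gamma\leq C\big(\|\bv(0,\cdot)\|+\|\cB\bv\|_\gamma+\|\cL\bv\|_\gamma\big)
\qquad\text{for all }\bv\in C^1(\Omega_T;\R^n).
\end{equation}

The eigenvalues of $\Lambda(x)$ are simple. By the implicit function theorem, for small $|\bu|$ there are $C^1$ matrices $E(\bu,x)$ and $\lambda(\bu,x)$, the latter diagonal, such that
\[
EA=\lambda E,\qquad E(0,x)=I,\qquad\lambda(0,x)=\Lambda(x).
\]
(The rows of $E$ are the left eigenvectors, normalized by $E_{ii}=1$.) Evaluate these matrices along the solution, so that they become functions of $(t,x)$. Since $E(0,\cdot)$ is constant and $N\leq\varepsilon$, the matrices $E-I$, $\partial_tE$, $\partial_xE$ and $\lambda-\Lambda$ are $o(1)$. The function $\bz=e^{\gamma t}E\bv$ satisfies
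\begin{align*}
\partial_t\bz+\lambda\partial_x\bz+M\bz&=e^{\gamma t}\big[E\cL\bv+(\gamma E+\partial_tE+\lambda\partial_xE+ME-EM)\bv\big],\\
\cB\bz&=e^{\gamma t}\big[\cB\bv+\cB((E-I)\bv)\big].
\end{align*}
Lemma \ref{mp} therefore gives, with $C$ independent of $\gamma$,
\[
\|\bv\|_\gamma\leq C\big(\|\bv(0,\cdot)\|+\|\cB\bv\|_\gamma+\|\cL\bv\|_\gamma\big)+(C\gamma+o(1))\|\bv\|_\gamma.
\]
Fix $\gamma=1/(4C)$. For small $\varepsilon$ the last term is at most $\frac12\|\bv\|_\gamma$, and \eqref{lin} follows.

\paragraph{Step 3: the time derivatives of the solution.}
The system reads $\cL\bu=\br$, $\cB\bu=\bg+\bd$, where
\[
\br=M\bu-B(\bu,x),\qquad \bg=G(\bu^{\out})-K\bu^{\out}.
\]
For $0\leq k\leq q$, define the $C^{q-k}$ function
\[
\br_k=\partial_t^k\br-\sum_{j=1}^k\binom kj(\partial_t^ja)\,\partial_x\partial_t^{k-j}\bu.
\]
Then
\begin{equation}\label{rem}
\|\br_k\|_\gamma+\|\bg^{(k)}\|_\gamma\leq o(1)\|N\|_\gamma,\qquad 0\leq k\leq q.
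\end{equation}
Indeed, the maps $\xi\mapsto M(x)\xi-B(\xi,x)$ and $\xi\mapsto G(\xi)-K\xi$ vanish at $0$, and their differentials are $o(1)$ for $|\xi|\leq\varepsilon$. This settles $k=0$. For $k\geq1$, each term produced by the chain rule is either one of these differentials applied to a $k$-th derivative of $\bu$, or a bounded coefficient times at least two derivatives of $\bu$ of order at most $q$.

For $k<q$, the function $\partial_t^k\bu$ is $C^1$, and Leibniz' rule gives
\[
\cL\partial_t^k\bu=\br_k,\qquad \cB\partial_t^k\bu=\bg^{(k)}+\bd^{(k)}.
\]
Hence, by \eqref{lin} and \eqref{rem},
\begin{equation}\label{dk}
\|\partial_t^k\bu\|_\gamma\leq C\big(N(0)+\|\bd^{(k)}\|_\gamma\big)+o(1)\|N\|_\gamma.
\end{equation}

For $k=q$ we use the difference quotients $D_h\psi(t)=(\psi(t+h)-\psi(t))/h$, with $0<h<T$. Let $\by=\partial_t^{q-1}\bu$. Then $D_h\by$ is $C^1$ on $\Omega_{T-h}$, and
\[
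\cL D_h\by=D_h\br_{q-1}-(D_ha)\,\partial_x\by(\cdot+h,\cdot),\qquad
\cB D_h\by=D_h\big(\bg^{(q-1)}+\bd^{(q-1)}\big).
\]
Here $D_h$ acts only on $C^1$ functions. So, as $h\to0$, the functions $D_h\by$, $\cL D_h\by$ and $\cB D_h\by$ converge uniformly to
\[
\partial_t^q\bu,\qquad \partial_t\br_{q-1}-(\partial_ta)\partial_x\by=\br_q,\qquad \bg^{(q)}+\bd^{(q)}.
\]
Applying \eqref{lin} to $D_h\by$ on $\Omega_{T-h}$, letting $h\to0$ and using \eqref{rem}, we get \eqref{dk} for $k=q$ as well.

By \eqref{dk} and the second inequality in \eqref{trade},
\[
\|N\|_\gamma\leq C\Big(N(0)+\sum_{k=0}^q\|\bd^{(k)}\|_\gamma\Big)+o(1)\|N\|_\gamma.
\]
We now fix $\varepsilon$, independently of $T$, so small that the last term is at most $\frac12\|N\|_\gamma$. It is then absorbed by the left-hand side.

\paragraph{Step 4: the solution stays small.}
Let $\|\bu_0\|_{C^q}\leq\delta$ and $\|\bd\|_{C^q}\leq\delta$. For small $\delta$, \eqref{trade} gives $N(0)\leq C\|\bu_0\|_{C^q}<\varepsilon$. As long as $N\leq\varepsilon$ on $[0,t]$, Step 3 applies on $\Omega_t$ and yields
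\begin{equation}\label{final}
N(t)\leq C_*\Big(e^{-\gamma t}\|\bu_0\|_{C^q}+\sum_{k=0}^q\sup_{\tau\in[0,t]}e^{-\gamma(t-\tau)}|\bd^{(k)}(\tau)|\Big)\leq2C_*\delta,
\end{equation}
where $C_*$ does not depend on $t$, $T$ or the data. Choose $\delta$ with $2C_*\delta<\varepsilon$. Then the continuous function $N$ never reaches $\varepsilon$, and \eqref{final} holds on all of $[0,T]$. Since $\|\bu(t,\cdot)\|_{C^q}\leq(q+1)N(t)$, this proves \eqref{ISS}.

Finally, if also $(2(q+1)C_*+1)\delta\leq\delta_0$, then \eqref{final} allows us to apply Theorem \ref{wp} successively at times $0,1,2,\dots$ The data at each restart are compatible, being the trace of a $C^q$ solution. The pieces join in a $C^q$ way because, by Step 1, all derivatives are determined by the space derivatives. Thus the solution exists on $\Omega_T$. \qed

\section*{Conclusion}

The conditions of \cite{H,BCH} provide a positive supersolution of the linearized system in which every coupling is given its least favourable sign. ISS with fading memory in every $C^q$ norm follows from the associated maximum principle, without Lyapunov functionals and without regularizing the data or the coefficients.

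\appendix

\section{Semilinear systems and the case $q=0$}\label{semilinear}

Let $A=\Lambda(x)$, let $\Lambda$, $B$ and $G$ be $C^1$, and assume \eqref{wint}--\eqref{wbd}. A continuous solution is a continuous function $\bu$ satisfying \eqref{bc} whose $i$-th component has derivative $-B_i(\bu,x)$ along the curves $\dot x=\Lambda_i(x)$.

For $\lambda=\Lambda$, the proof of Lemma \ref{mp} needs only the continuity of $\bz$ and the derivative of each $z_i$ along these curves: in the third case, move backwards along the curve instead of its tangent. So Step 2 holds for such functions, with $E=I$. Steps 3 and 4, with $N(t)=\|\bu(t,\cdot)\|$, $k=0$ and no difference quotients, give \eqref{ISS} with $q=0$ for every continuous solution with small data.

If $B$ and $G$ are linear, \eqref{mpest} applied to $e^{\gamma t}\bu$ reads
\[
\|\bu\|_\gamma\leq C_0\max\{\|\bu_0\|,\ \|\bd\|_\gamma,\ \gamma\|\bu\|_\gamma\}.
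\]
Hence \eqref{ISS} holds for $q=0$ and data of any size, with the explicit gains $C_1=C_2=C_0$ and any $\gamma\in(0,1/C_0)$. This extends to $L^\infty$ data. Given $t$, approximate $\bu_0$ in $L^2(0,L)$ and $e^{\gamma\tau}\bd(\tau)$ in $L^2(0,t)$ by smooth compactly supported functions with no larger sup norms. These data are compatible. By the usual energy estimate, the corresponding solutions at time $t$ converge in $L^2(0,L)$, and the bound passes to the limit.

\section{Internal disturbances}\label{internal}

Let $q\geq1$, and replace the right-hand side of \eqref{sys} by $\bd_2\in C^{q-1}(\Omega_T;\R^n)$, with $\partial_t^q\bd_2$ continuous. Set
\[
P(t)=\|\partial_t^q\bd_2(t,\cdot)\|+\sum_{j+k\leq q-1}\|\partial_t^j\partial_x^k\bd_2(t,\cdot)\|,
\]
and assume $P\leq\delta$. In Step 1, the derivatives of $\bd_2$ of order at most $q-1$ become additional variables, which adds $CP(t)$ to both right-hand sides of \eqref{trade}. Step 2 is unchanged. In Step 3, the source $\br_k$ becomes $\br_k+\partial_t^k\bd_2$, and $D_h\partial_t^{q-1}\bd_2\to\partial_t^q\bd_2$ uniformly. This adds $C\|P\|_\gamma$ to \eqref{dk}. Step 4 then shows that every $C^q$ solution with small data satisfies \eqref{ISS} with the additional term
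\[
C\sup_{\tau\in[0,t]}e^{-\gamma(t-\tau)}P(\tau),
\]
which is the estimate of \cite[Remark 2.4]{BCH}.

\end{document}
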